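# On the reductive Borel–Serre compactification: integral structures on the $L^p$-cohomology of arithmetic groups (for all $p$)

Claude

*Autonomous unpublished manuscript*

## Introduction

This article constructs an integral form of the $L^p$-cohomology, and of the weighted cohomology, of arithmetic groups, and proves Poincaré duality for it over $\mathbb Z$.

Let $M=\Gamma\backslash X$ be a neat arithmetic quotient, of dimension $d$, of a symmetric space of non-compact type. Let $T$ be a locally integral current on $M$, for instance a locally finite smooth chain with integer coefficients. For $1\le p\le\infty$, put
$$
\mathbf M_p(T)=\int_M \operatorname{vol}\big(B(x,1)\big)^{-1/p}\,d\|T\|(x).
$$
Thus $\mathbf M_\infty(T)$ is the volume of $T$. Let $H^{(p)}_\bullet(M)$ be the homology of the complex of those $T$ for which $\mathbf M_p(T)$ and $\mathbf M_p(\partial T)$ are finite. It depends only on the Riemannian metric.

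Write the sum of the positive $\mathbb Q$-roots, with multiplicities, as $\delta=\sum c_\alpha\alpha$, where $\alpha$ runs over the simple roots. Call $p\in(1,\infty)$ *critical* if some $c_\alpha/p$ is an integer. There are finitely many such $p$.

**Theorem 1.** *For every $1\le p\le\infty$, the group $H^{(p)}_\bullet(M)$ is finitely generated. For $p=1$ it is $H_\bullet(M,\mathbb Z)$. For $p=\infty$, and for all $p>\sum c_\alpha$, there is a canonical isomorphism*
$$
H^{(p)}_\bullet(M)\simeq H_\bullet(M^{RBS},\mathbb Z),
$$
*where $M^{RBS}$ is the reductive Borel–Serre compactification.*

**Theorem 2.** *For every $p$, integration identifies $\operatorname{Hom}(H_k^{(p)}(M),\mathbb R)$ with the weighted cohomology of profile $-\delta/p$, compatibly with Hecke operators. For non-critical $p\in(1,\infty)$, this is the $L^p$-cohomology $H^k_{(p)}(M)$. For $p=2$ and $X$ Hermitian, it is $H^k_{(2)}(M)\simeq IH^k(M^{BB})$, where $M^{BB}$ is the Baily–Borel compactification.*

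Duality requires a condition on the cusps of $\Gamma$, which we call *factorizability* (4.1.1). It holds in $\mathbb Q$-rank one and for all parahoric and Moy–Prasad levels. Every arithmetic group satisfies it after passage to a subgroup of finite index.

**Theorem 3.** *Let $\Gamma$ be factorizable and $M$ oriented. Let $p\in(1,\infty)$ be non-critical, with $1/p+1/p'=1$. Then the intersection of cycles defines a pairing*
$$
H^{(p)}_k(M)\times H^{(p')}_{d-k}(M)\longrightarrow\mathbb Z
$$
*that is unimodular modulo torsion. The torsion subgroups of $H^{(p)}_k(M)$ and $H^{(p')}_{d-k-1}(M)$ are dual to each other. For critical $p$, one has $H_\bullet^{(p)}\simeq H_\bullet^{(p-\epsilon)}$ for small $\epsilon>0$.*

No prime is inverted, not even those that divide the level. We prove finite generation, the comparison with forms, and duality for every weight profile, not only for multiples of $\delta$. For ball quotients, we obtain a form of the Zucker conjecture over $\mathbb Z$:

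**Theorem 4.** *If $X$ is a complex ball of dimension at least two, then $H^{(2)}_\bullet(M)\simeq IH_\bullet(M^{BB},\mathbb Z)$.*

Our point of departure is Zucker's theorem [Z2] that $H^\bullet_{(p)}(M)\simeq H^\bullet(M^{RBS},\mathbb C)$ for large finite $p$. He regarded $p=\infty$ as the natural exponent, and showed that the assertion fails there even for modular curves [Z2, (3.2.2)]. Theorem 1 shows that it becomes true, torsion included, when bounded forms are replaced by integral cycles of finite volume. The reason is that a convergent series of integers terminates. For the same reason, $H^{(p)}_\bullet$ remains finitely generated at the exponents where $L^p$-cohomology is infinite-dimensional.

The closest earlier work is that of Goresky, Harder and MacPherson [GHM]. They constructed weighted cohomology over $\mathbb Q$, proved its duality there, and identified its middle profiles with $IH^\bullet(M^{BB})$. The latter is $L^2$-cohomology by [L] and [SS]. The theory is developed further, in characteristic zero, in [N], [S] and [Ni]. It rests on Lie algebra cohomology and its decomposition into weight spaces, both of which require denominators. We use instead the *size* of an integral chain in a collapsing nilmanifold. For currents with compact support, comparisons with singular homology go back to [FF]; see [RS] and [Mi] for metric spaces.

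There are three limitations. We treat only constant coefficients. We prove duality only for factorizable groups. And beyond Theorem 4, we do not claim that $H^{(2)}_\bullet$ is integral intersection homology.

Section 1 sets up the complexes of sheaves. In §2 we treat large $p$ by a direct argument. The main technical work is in §3, where integral currents on a collapsing nilmanifold are reduced to finitely many cells, uniformly in the collapse. Theorems 1 and 2 are completed in §4, and Theorem 3 is proved in §5. In §6 we prove Theorem 4, and show that the Chern forms of homogeneous bundles have integral periods on all cycles of finite volume.

## 1. Currents of finite weighted mass

**(1.1)** *Standard notions.* Let $G$ be a connected semi-simple group over $\mathbb Q$, with symmetric space $X$ and simple $\mathbb Q$-roots $\Delta$. Let $\Gamma$ be a neat arithmetic subgroup. Let $q:M^{BS}\to M^{RBS}$ be the quotient mapping from the Borel–Serre manifold-with-corners.

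For a rational parabolic subgroup $P$, let $U$ be the group of real points of its unipotent radical, and put $\Lambda=\Gamma\cap U$ and $N=\Lambda\backslash U$. Let $\Delta_P\subset\Delta$ consist of the $r$ simple roots that are non-trivial on the split component $A_P$. The functions $t_\alpha=\log a^\alpha$, for $\alpha\in\Delta_P$, are coordinates on $A_P$. We have $\mathfrak u=\bigoplus\mathfrak u_\mu$, where each root $\mu$ is a non-zero linear form in $t$ with non-negative integer coefficients. Inequalities $\mu\le\nu$ are meant coefficient by coefficient.

We use the following local description ([BS], [B, 4.3], [Z1, (3.6)]). A point of the $P$-stratum of $M^{RBS}$ has a fundamental system of contractible open neighborhoods $O$ with
$$
q^{-1}O=V\times(\tau,\infty]^r\times N,\qquad O\cap M=B_O\times N,\qquad B_O=V\times(\tau,\infty)^r. \tag{1.1.1}
$$
Here $V$ is an open cube, and the $e^{-t_\alpha}$ are defining functions for the faces of $M^{BS}$. On $O\cap M$, the metric is quasi-isometric to
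$$
dv^2+dt^2+\sum_\mu e^{-2\mu(t)}\,du_\mu^2, \tag{1.1.2}
$$
where $du_\mu^2$ is the left-invariant form given by an inner product on $\mathfrak u_\mu$. We call $O$ a *chart* if it is relatively compact in another such neighborhood. The case $P=G$ is allowed. All estimates in a chart use (1.1.2).

**(1.2)** *Weights.* A *weight* is a real combination $\eta=\sum_{\alpha\in\Delta}\eta_\alpha\alpha$. In a chart, it gives the linear form $\eta(t)=\sum_{\alpha\in\Delta_P}\eta_\alpha t_\alpha$.

Choose a defining function $y_\alpha$ for the union of the faces of $M^{BS}$ of type $\alpha$, and put $w_\eta=\prod y_\alpha^{-\eta_\alpha}$. Then $w_\eta\asymp e^{\eta(t)}$ in every chart.

The fiber $N$ has bounded diameter and volume $\asymp e^{-\delta(t)}$. Concentric balls of two fixed radii have comparable volumes, since the curvature is bounded. Hence $w_{\delta/p}(x)\asymp\operatorname{vol}(B(x,1))^{-1/p}$.

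**(1.3)** *Currents.* By a *current* we mean a locally rectifiable current with integer multiplicities. We use the following facts from [F, 4.1–4.3].

i) Under a proper Lipschitz mapping, mass is multiplied by at most the Jacobian on tangent planes. For a homotopy $h$, the *sweep* $h_\#([0,1]\times T)$ has boundary $h_{1\#}T-h_{0\#}T-h_\#([0,1]\times\partial T)$.

ii) Let $T$ and $\partial T$ be currents, and let $f$ be Lipschitz. For almost all $a$, the slice $\langle T,f,a\rangle$ is a current with boundary $-\langle\partial T,f,a\rangle$, and
$$
\partial(T\llcorner\{f<a\})=(\partial T)\llcorner\{f<a\}+\langle T,f,a\rangle .
$$
For Borel functions $g\ge0$, one has $\int\!\!\int g\,d\|\langle T,f,a\rangle\|\,da\le\int g\,|df|\,d\|T\|$.

Call $T$ *$\eta$-finite* if $\int w_\eta\,d\|T\|<\infty$. Call it *$\eta$-normal* if both $T$ and $\partial T$ are $\eta$-finite currents. The $\eta$-normal currents form a complex $\mathbf I^\eta(M)$, with homology $H^\eta_\bullet(M)$. By (1.2), $H^{(p)}_\bullet=H^{\delta/p}_\bullet$.

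Since $M$ is complete, it has exhausting cut-off functions of bounded gradient. Therefore
$$
\partial T(\varphi)=T(d\varphi) \tag{1.3.1}
$$
whenever $T$ is $\eta$-normal and $|\varphi|$ and $|d\varphi|$ are $O(w_\eta)$.

For either of the coverings $f:M'\to M$ in a Hecke correspondence, $f^*w_\eta\asymp w_\eta$. So $f_\#$ and $f^*$ preserve $\eta$-normality, and Hecke operators act on $\mathbf I^\eta(M)$.

**(1.4)** *Sheaves.* For $W$ open in $M^{RBS}$, let $\mathcal I^\eta(W)$ consist of the currents on $W\cap M$ that satisfy the conditions of $\eta$-normality on each compact subset of $W$. This defines a complex of sheaves with global sections $\mathbf I^\eta(M)$.

These sheaves are soft. Indeed, take bump functions of $(v,t)$ that are independent of $t_\alpha$ for large $t_\alpha$. They are continuous on $M^{RBS}$ and Lipschitz on $M$. Given a closed set $F\subset W$, we can thus find such a function $f$, equal to $1$ near $F$ and compactly supported in $W$. If $T\in\mathcal I^\eta(W)$, then for almost all $a\in(0,1)$, the current $T\llcorner\{f>a\}$ is a global section that agrees with $T$ near $F$.

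For a soft sheaf $\mathcal S$ and an injective abelian group $K$, the presheaf $W\mapsto\operatorname{Hom}(\Gamma_c(W,\mathcal S),K)$ is a flabby sheaf [Br, Ch. V]. With $\mathbf K=(\mathbb Q\to\mathbb Q/\mathbb Z)$, we put
$$
\mathcal D^\eta(W)=\operatorname{Hom}(\Gamma_c(W,\mathcal I^\eta),\mathbf K).
$$
This is the Verdier dual of $\mathcal I^\eta$.

**(1.4.1) Lemma.** *Consider bounded complexes of soft sheaves on $M^{RBS}$.*

i) *A morphism that is a quasi-isomorphism on $\Gamma_c(O)$ for every chart $O$ is one on global sections.*

ii) *If $\Gamma_c(O)$ has finitely generated homology for every chart, then so does the complex of global sections.*

*Proof.* For (i), apply $\operatorname{Hom}(\Gamma_c(\,\cdot\,),\mathbb Q/\mathbb Z)$. One obtains a quasi-isomorphism of complexes of flabby sheaves, and $\operatorname{Hom}(\,\cdot\,,\mathbb Q/\mathbb Z)$ is exact and faithful.

Part (ii) is Wilder's argument (cf. [Br, II.17]). Write $H_k(W)$ for the homology of $\Gamma_c(W)$. We show by induction on $k$ that $H_k(W)\to H_k(W')$ has finitely generated image whenever $W\Subset W'$. Fix $W'$, and consider the compact sets having a neighborhood whose $H_k$ has finitely generated image in $H_k(W')$. Every point of $W'$ has such a compact neighborhood. The Mayer–Vietoris sequence and the assertion for $k-1$ show that these sets are closed under finite unions. $\square$

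## 2. Cycles of finite volume

**(2.1)** *Local complexes.* Let $B\subset\mathbb R^n$ be an open convex polyhedron. Let $B^\epsilon$ be the set of points at distance at least $\epsilon$ from its complement. Consider $B\times N$, where $N$ is a compact nilmanifold, possibly a point. Give it a metric
$$
db^2+\sum_i e^{-2\mu_i(b)}\omega_i^2, \tag{2.1.1}
$$
where $(\omega_i)$ is a left-invariant coframe and the $\mu_i$ are linear forms.

For a linear form $\lambda$, we measure mass with the weight $e^{\lambda(b)}$. There are two conventions for calling a current $\lambda$-finite:

- (c) its weighted mass is finite, and its support lies over some $B^\epsilon$;
- (loc) its weighted mass over every $B^\epsilon$ is finite.

The corresponding complexes of $\lambda$-normal currents are $\mathbf I_c^\lambda(B\times N)$ and $\mathbf I^\lambda_{loc}(B\times N)$. For a chart,
$$
\Gamma_c(O,\mathcal I^\eta)=\mathbf I_c^\eta(B_O\times N),\qquad\Gamma(O,\mathcal I^\eta)=\mathbf I_{loc}^\eta(B_O\times N).
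$$

**(2.2)** *Deformation in the base.* The following is a variant of the deformation theorem of [FF].

**(2.2.1) Lemma.** *Every $k$-cycle of $\mathbf I^\lambda_c(B\times N)$ is homologous to a cycle $\sum_c c\times T_c$. Here $c$ runs over the cells of a cubical grid in $\mathbb R^n$, and $T_c$ is a current on $N$ of dimension $k-\dim c$. If $\lambda$ is bounded below on $B$, only finitely many cells of dimension $k$ occur.*

*Proof.* Take the mesh $h$ so small that all that follows takes place over some $B^\epsilon$. Let $x$ be one of the coordinates. By (1.3, ii), there is an $a\in(0,h)$ for which the slices $R_j$ of the cycle at $x=a+jh$ have summable weighted masses.

Cut the cycle along these slices, and contract each piece linearly to the hyperplane $x=jh$ in its slab. On a slab, the metric and the weight vary by bounded factors in the direction of $x$, so the sum of the sweeps is $\lambda$-finite. The cycle is thereby replaced by
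$$
\sum_j\{jh\}\times T_j+\sum_j[jh,(j+1)h]\times R_j,
$$
where $T_j$ is the projection of the $j$-th piece. Repeat this with each coordinate. Slicing and projecting in one coordinate preserve the product form already reached in the others.

If $\dim c=k$, then $T_c$ is an integral combination of points. So $c\times T_c$ is either zero or of mass at least $h^k$. These currents are carried by disjoint sets, which gives the last assertion. $\square$

**(2.3)** *The case of large $p$.*

**(2.3.1) Proposition.** *Suppose that $\eta\ge0$ and $\sum\eta_\alpha<1$. For every chart, the homology of $\mathbf I_c^\eta(B_O\times N)$ is $\mathbb Z$, in degree zero.*

*Proof.* The weight is bounded below, so an $\eta$-finite $0$-current is a finite sum of points. Its degree vanishes on boundaries by (1.3.1), and $B_O\times N$ is connected. This settles degree zero.

Let $T=\sum c\times T_c$ be a cycle of dimension $k\ge1$ as in (2.2.1), supported over $B_O^\epsilon$. Take $b_0\in B_O^\epsilon$. Take a smooth function $0\le\chi\le1$ that vanishes on the finitely many $k$-cells that occur, and equals $1$ outside a bounded set. The mapping $b\mapsto b_0+\chi(b)(b-b_0)$ is linearly homotopic to the identity, by a homotopy that is stationary outside a bounded set. It annihilates those $k$-cells. So $T$ is homologous to a cycle $T'$, almost all of whose tangent planes contain a non-zero vector tangent to $N$.

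Let $F_s$ add $s$ to every $t_\alpha$. It does not increase lengths, and it shortens vectors tangent to $N$ by a factor $e^{-s}$ or better. Hence the weighted mass of $F_{s\#}T'$ is at most $e^{-(1-\sum\eta_\alpha)s}$ times that of $T'$. The sweep of $T'$ over $0\le s<\infty$ is therefore $\eta$-finite, and its boundary is $-T'$. $\square$

**(2.3.2) Corollary.** *For such $\eta$, one has canonically $H^\eta_\bullet(M)\simeq H_\bullet(M^{RBS},\mathbb Z)$.*

*Proof.* The degree of $0$-currents defines a morphism $\mathbb Z_{M^{RBS}}\to\mathcal D^\eta$, which is a quasi-isomorphism by (2.3.1). So the derived dual of $\mathbf I^\eta(M)$ is that of the singular chain complex of $M^{RBS}$. Both complexes have finitely generated homology, the first by (1.4.1). Dualizing again gives the assertion. $\square$

Taking $\eta=\delta/p$, we obtain the last assertion of Theorem 1.

## 3. Currents on collapsing nilmanifolds

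For general $\eta$, one has to follow the homology of $N$ through the collapse. We fix $B$ and either convention of (2.1), and write $\mathbf I^\lambda$ for the resulting complexes. For linear forms, $\lambda'\succeq\lambda$ means that $\lambda'-\lambda$ is bounded below on $B$. A mapping of nilmanifolds acts as the identity on $B$.

**(3.1)** *Weighted nilmanifolds.*

**(3.1.1) Definition.** A *weighted nilmanifold* is a compact nilmanifold $N=\Lambda\backslash U$, together with a basis $X_1,\dots,X_m$ of $\mathfrak u$ and linear forms $\mu_i\succeq0$, such that:

a) $[X_i,X_j]$ is a combination of those $X_l$ for which $l>\max(i,j)$ and $\mu_l\succeq\mu_i+\mu_j$;

b) the diffeomorphism $\theta(x)=\exp(x_mX_m)\cdots\exp(x_1X_1)$ of $\mathbb R^m$ onto $U$ takes $\mathbb Z^m$ onto $\Lambda$.

We give $B\times N$ the metric (2.1.1), with $(\omega_i)$ dual to $(X_i)$.

Suppose that $X_j$ occurs in no bracket, as is always the case for $j=1$. Then $x_j$ defines a fibration $N\to\mathbb R/\mathbb Z$. Its fiber $N'$ over $0$ is the weighted nilmanifold given by the other basis vectors.

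By (a), $\operatorname{ad}X_j$ is bounded uniformly over $B$. So the mapping
$$
\iota:[-1,1]\times B\times N'\to B\times N,\qquad\iota(s,b,y)=(b,\,y\exp sX_j),
$$
distorts lengths by bounded factors, provided that $\partial/\partial s$ is given length $e^{-\mu_j(b)}$. The monodromy $\psi(y)=y\exp X_j$ is the automorphism of $N'$ with differential $\exp(-\operatorname{ad}X_j)$.

For a current $R$ on $B\times N'$, put $\sigma(R)=\iota_\#([0,1]\times R)$. It is $\lambda$-finite when $R$ is $(\lambda-\mu_j)$-finite, and
$$
\partial\sigma(R)=\psi_\#R-R-\sigma(\partial R). \tag{3.1.2}
$$

Now let $T$ be $\lambda$-normal on $B\times N$. Since $|dx_j|=e^{\mu_j}$, the slice of $T$ at $x_j=a$ is, for almost all $a\in(0,1)$, of the form $\iota_\#(\{a\}\times R)$ with $R$ being $(\lambda-\mu_j)$-normal. Cutting there turns $T$ into a current $\widetilde T$ on $[a-1,a]\times B\times N'$, with
$$
\partial\widetilde T=\widetilde{\partial T}+\{a\}\times R-\{a-1\}\times\psi_\#R .
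$$
Contract the interval linearly to $0$. The homotopy formula gives
$$
T=Q+\sigma(R)+\partial S+S',\qquad\partial Q=Q'+R-\psi_\#R. \tag{3.1.3}
$$
Here $Q$ and $Q'$ are the projections of $\widetilde T$ and $\widetilde{\partial T}$ to $B\times N'$, and $S$ and $S'$ are their sweeps along $X_j$. All four are $\lambda$-finite.

**(3.2)** *The monodromy raises weights.* The difficulty with (3.1.2) and (3.1.3) is that $\psi_\#R-R$ need not be $\lambda$-finite. We show that it is so up to the boundary of a $\lambda$-finite current.

Let $\mathfrak h$ be the ideal spanned by the last $h$ basis vectors. Call a current *vertical* if almost every one of its tangent planes contains a non-zero vector of the left-invariant distribution $\mathfrak h$. Sums of vertical currents are vertical.

**(3.2.1) Proposition.** i) *Suppose that the first $m-h$ basis vectors span a subalgebra. Let $\pi:N\to N$ be induced by the projection onto it along $\mathfrak h$. If $T$ is $\lambda$-normal, then $T-\pi_\#T=A+\partial C$, with $A$ and $C$ vertical and $\lambda$-finite.*

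ii) *Let $\mu\succeq0$, and let $\psi$ be an automorphism of $(U,\Lambda)$. Suppose that each $\psi_*X_i-X_i$ is a combination of those $X_l\in\mathfrak h$ for which $\mu_l\succeq\mu_i+\mu$. If $R$ is $(\lambda-\mu)$-normal, then $\psi_\#R-R=A+\partial C$, with $A$ and $C$ vertical and $\lambda$-finite.*

*Proof.* We argue by induction on $h$, for all weighted nilmanifolds and all $\lambda$ at once. For $h=0$ there is nothing to prove.

*Part (i) in dimensions $\le h$ implies (ii).* We adapt the fiber square with shifted filtration that Green and Tao use for equidistribution on nilmanifolds [GrT].

Let $\mathfrak h_0$ be spanned by the $X_l\in\mathfrak h$ with $\mu_l\succeq\mu$. By (a) it is an ideal, with group $H_0$, and $\psi$ induces the identity on $U/H_0$. Put
$$
U^\square=\{(u,u')\in U\times U:\ u'u^{-1}\in H_0\},\qquad\Lambda^\square=U^\square\cap(\Lambda\times\Lambda).
$$
Take as basis the $(X_i,X_i)$, with weights $\mu_i$, followed by the $(0,X_l)$ for $X_l\in\mathfrak h_0$, with weights $\mu_l-\mu$. Condition (a) is inherited; for two vectors of the second kind one uses $\mu\succeq0$. Condition (b) holds because the coordinate mapping is $(x,y)\mapsto(\theta(x),\theta(y)\theta(x))$. So $N^\square=\Lambda^\square\backslash U^\square$ is a weighted nilmanifold.

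By the hypothesis on $\psi$, the graph $g=(1,\psi):N\to N^\square$ is uniformly Lipschitz over $B$. Apply (i) to the $(\lambda-\mu)$-normal current $g_\#R$. We obtain
$$
g_\#R-(1,1)_\#R=A^\square+\partial C^\square,
$$
where $A^\square$ and $C^\square$ are $(\lambda-\mu)$-finite and vertical for $0\times\mathfrak h_0$.

The second projection $N^\square\to N$ is uniformly Lipschitz, and it multiplies the lengths of vertical vectors by $e^{-\mu}$. Its Jacobian on a vertical plane is therefore $O(e^{-\mu})$. So it takes $A^\square$ and $C^\square$ to vertical $\lambda$-finite currents, and this proves (ii).

*Parts (i) and (ii) for $h-1$ imply (i) for $h$.* Let $X_j$ be the first basis vector of $\mathfrak h$. It occurs in no bracket, so (3.1.3) applies. The currents $\sigma(R)$, $S$ and $S'$ there are vertical.

By (a), the monodromy satisfies the hypothesis of (ii) on $N'$, with $\mu=\mu_j$ and the last $h-1$ basis vectors. So $\psi_\#R-R=A_1+\partial C_1$. Then $\partial(Q+C_1)=Q'-A_1$, and hence $Q+C_1$ is $\lambda$-normal. By (i) on $N'$,
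$$
(Q+C_1)-\pi_\#(Q+C_1)=A_2+\partial C_2 .
$$
Since $\pi_\#$ annihilates vertical currents, $\pi_\#T=\pi_\#(Q+C_1)$. Therefore
$$
T-\pi_\#T=(A_2-C_1+\sigma(R)+S')+\partial(C_2+S).\qquad\square
$$

**(3.3)** *Cells.* For $I\subset\{1,\dots,m\}$, put $\mu_I=\sum_{i\in I}\mu_i$. Define two subsets of $N$ as images under $\theta$:
$$
e_I:\quad 0<x_i<1\ \ (i\in I),\qquad x_i=0\ \ (i\notin I);
$$
$$
e_I^*:\quad x_i=\tfrac12\ \ (i\in I),\qquad -\tfrac12<x_i<\tfrac12\ \ (i\notin I).
$$
Each family partitions $N$. Write $I<J$ if the least index at which $I$ and $J$ differ lies in $J$. Put $N_{\le I}=\bigcup_{J\le I}e_J$ and $N^*_{\ge I}=\bigcup_{J\ge I}e^*_J$, and likewise with strict inequalities.

Take $j=1$ in (3.1). If $1\notin I$, then $N_{\le I}=N'_{\le I}$. If $I=\{1\}\sqcup I'$, then
$$
N_{\le I}=N'\cup N'_{\le I'}\exp([0,1]X_1),\qquad N_{<I}=N'\cup N'_{<I'}\exp([0,1]X_1). \tag{3.3.1}
$$
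By induction, these sets are closed. So are the $N^*_{\ge I}$.

Comparing the coordinates $x_1,x_2,\dots$ in turn, one sees that $e_I\cap e_J^*=\emptyset$ for $I<J$. In the same way, $e_I$ and $e^*_I$ meet transversally in one point.

Filter $\mathbf I^\lambda(B\times N)$ by supports in the sets $B\times N_{\le I}$, with graded pieces $\operatorname{gr}_I$. Filter it also by supports in the sets $B\times N^*_{\ge I}$, with graded pieces $\operatorname{gr}^*_I$.

**(3.3.2) Proposition.** *There are isomorphisms*
$$
H_k(\operatorname{gr}_I)\simeq H_{k-|I|}\big(\mathbf I^{\lambda-\mu_I}(B)\big),\qquad H_k(\operatorname{gr}^*_I)\simeq H_{k-|I^c|}\big(\mathbf I^{\lambda-\mu_{I^c}}(B)\big).
$$
*A cycle $R$ on $B$ corresponds to a current that equals $\pm R\times e_I$ away from $B\times N_{<I}$, respectively $\pm R\times e^*_I$ away from $B\times N^*_{>I}$.*

*Proof.* We use induction on $m$. If $1\notin I$, we may replace $N$ by $N'$. So let $I=\{1\}\sqcup I'$.

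Let $R$ be $(\lambda-\mu_1)$-normal on $B\times N'$. By (3.2.1, ii), we have $\psi_\#R-R=A+\partial C$, with $A$ and $C$ $\lambda$-finite on $B\times N'$. By (3.1.2), the current $\sigma(R)-C$ is $\lambda$-normal. Modulo $\mathbf I^\lambda(B\times N')$, it does not depend on the choice of $C$. In view of (3.3.1), we obtain a mapping of degree one, commuting with $\partial$ up to sign:
$$
\operatorname{gr}_{I'}\mathbf I^{\lambda-\mu_1}(B\times N')\longrightarrow\operatorname{gr}_I\mathbf I^\lambda(B\times N).
$$

It is surjective on homology. Let $T$ be supported in $B\times N_{\le I}$, with $\partial T$ supported in $B\times N_{<I}$, and apply (3.1.3). The contraction used there preserves both sets in (3.3.1). So $R$ is a cycle of $\operatorname{gr}_{I'}$, and $S$ is $\lambda$-normal and supported in $B\times N_{\le I}$. Moreover,
$$
T-\partial S-(\sigma(R)-C)=Q+S'+C
$$
is supported in $B\times N_{<I}$.

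It is also injective. Suppose that $\sigma(R)-C$ bounds in $\operatorname{gr}_I$. Slicing this relation at almost any level of $x_1$ shows that $R$ bounds in $\operatorname{gr}_{I'}$.

For $\operatorname{gr}^*_I$, translate on the right by $\exp(-X_1/2)$ and replace $X_1$ by $-X_1$. The inductive step is then the same. $\square$

The proof applies as well to the complex of compactly supported integral currents. For that complex, every $\operatorname{gr}_I$ has homology $\mathbb Z$, generated by $\{b\}\times e_I$.

**(3.4)** *The base.*

**(3.4.1) Lemma.** i) *If $\lambda\succeq0$, the homology of $\mathbf I^\lambda_c(B)$ is $\mathbb Z$, generated by a point. Otherwise it is zero.*

ii) *Let $B=V\times(\tau,\infty)^r$ and $\lambda=\sum\lambda_\alpha t_\alpha$, with no $\lambda_\alpha$ zero. If all $\lambda_\alpha<0$, the homology of $\mathbf I^\lambda_{loc}(B)$ is $\mathbb Z$, generated by $[B]$. Otherwise it is zero.*

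*Proof.* i) If $\lambda\succeq0$, then by (2.2.1) every cycle is homologous to a finite polyhedral one. The assertion follows from the convexity of $B$ and the invariance of the degree.

Otherwise the polyhedron has a direction $v$ with $B+\mathbb R_{\ge0}v\subset B$ and $\lambda(v)<0$. Translation by $sv$ multiplies weighted mass by $e^{s\lambda(v)}$. So every cycle bounds its sweep over $0\le s<\infty$, up to sign.

ii) If some $\lambda_\alpha>0$, sweep in the same way in the direction of decreasing $t_\alpha$, and restrict to $B$. The part of the sweep over $B^\epsilon$ involves only the part of the cycle over $B^\epsilon$.

If all $\lambda_\alpha<0$, write $B=L\times B'$, with $L$ one of the coordinate intervals. Cut a cycle at a good slice $\{a\}\times R$, and sweep the two halves away from $a$. Toward a finite end of $L$, the sweep is $\lambda$-finite over each $B^\epsilon$, since only a bounded range is involved. Toward $+\infty$ it is so because $\lambda_\alpha<0$. Thus the cycle is homologous to $L\times R$. If $L\times R$ bounds, then so does $R$, by slicing. Now use induction on $\dim B$. $\square$

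## 4. Proofs of Theorems 1 and 2

**(4.1)** *Bases at the cusps.* Return to a chart (1.1.1). Choose a total order $\trianglelefteq$ on the roots in $\mathfrak u$ that refines $\le$. The ideals $\mathfrak u_{\ge\mu}\subset\mathfrak u_{\trianglerighteq\mu}$ and $\mathfrak u_{\triangleright\mu}$ do not depend on the lift of $A_P$ to $P$, so they are rational.

For each $\mu$ in increasing order, choose elements of $\Lambda\cap U_{\trianglerighteq\mu}$ that give a basis of
$$
(\Lambda\cap U_{\trianglerighteq\mu})/(\Lambda\cap U_{\triangleright\mu}).
$$
Let the $X_i$ be their logarithms, and put $\mu_i=\mu$. Then (3.1.1, b) holds, and $\sum\mu_i=\delta$ on $A_P$.

**(4.1.1) Definition.** The group $\Gamma$ is *factorizable* if, for every $P$, these choices can be made so that $X_i\in\mathfrak u_{\ge\mu_i}$ for all $i$.

**(4.1.2) Lemma.** *The basis $(X_i)$ makes $N$ a weighted nilmanifold over a polyhedron $B\subset B_O$, with metric quasi-isometric to (1.1.2), in each of the following cases:*

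i) *$X_i\in\mathfrak u_{\ge\mu_i}$ for all $i$;*

ii) *$\nu\trianglerighteq\mu$ implies $\nu\succeq\mu$ on $B$.*

*Proof.* In both cases, $X_i$ lies in the sum of the $\mathfrak u_\nu$ with $\nu\succeq\mu_i$. By counting dimensions, $\mathfrak u_\nu$ lies in the span of the $X_l$ with $\mu_l\succeq\nu$. These two facts give the comparison of metrics. They also give (3.1.1, a), because $[\mathfrak u_\nu,\mathfrak u_{\nu'}]\subset\mathfrak u_{\nu+\nu'}$ and $[\mathfrak u,\mathfrak u_{\trianglerighteq\mu}]\subset\mathfrak u_{\triangleright\mu}$. $\square$

In $\mathbb Q$-rank one, the order $\le$ is total, so every $\Gamma$ is factorizable. In general, we have:

**(4.1.3) Proposition.** *Let $K=\prod K_\ell$ be a compact open subgroup of $G(\mathbb A_f)$, with each $K_\ell$ a parahoric or Moy–Prasad subgroup $G(\mathbb Q_\ell)_{x,s}$. Then $G(\mathbb Q)\cap K$ is factorizable. Every arithmetic group has a factorizable subgroup of finite index.*

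*Proof.* We must show that $\Lambda\cap U_{\ge\mu}$ and $\Lambda\cap U_{\trianglerighteq\mu}$ have the same image modulo $U_{\triangleright\mu}$. By strong approximation for unipotent groups, it suffices to prove this for each $K_\ell$ in place of $\Lambda$.

There is a maximal $\mathbb Q_\ell$-split torus of $P$ whose apartment contains $x$. The group $K_\ell\cap U$ is then the product, in any order, of its intersections with the root groups $U_a$, for $a$ non-divisible ([BT, 6.4], [MP]). The subgroup $U_{\trianglerighteq\mu}$ is normalized by the torus, so it too is the product of its intersections with the $U_a$. Each of the latter is $U_a$, $U_{2a}$ or trivial, and so lies in $U_{\ge\mu}$ or in $U_{\triangleright\mu}$. Hence every element of $K_\ell\cap U_{\trianglerighteq\mu}$ is a product of elements of $K_\ell\cap U_{\ge\mu}$ and of $U_{\triangleright\mu}$, as required.

An arbitrary $\Gamma$ fixes a point $x_\ell$ in each building, which we take to be the standard hyperspecial one for almost all $\ell$. It normalizes the corresponding groups $K$. There are finitely many $\Gamma$-classes of $P$, and each $\Gamma\cap U$ is a congruence subgroup of $U(\mathbb Q)$. So for $K$ small enough, $K\cap U(\mathbb Q)\subset\Gamma$ for every $P$. Then $\Gamma\cap K$ is factorizable. $\square$

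**(4.2)** *The local homology.* Combining (3.3.2), (3.4.1) and (4.1.2), we obtain the basic computation.

**(4.2.1) Proposition.** *In either case of (4.1.2), the homology of $\operatorname{gr}_I\mathbf I^\eta_c(B\times N)$ is $\mathbb Z$, generated by $\{b\}\times e_I$, if $\eta\succeq\mu_I$. Otherwise it is zero. For $B=B_O$, the condition is that $\mu_I\le\eta$ on $A_P$.* $\square$

**(4.2.2) Theorem.** *Let $\eta$ be any weight.*

i) *The group $H^\eta_\bullet(M)$ is finitely generated.*

ii) *If $\eta\ge\delta$, it is $H_\bullet(M,\mathbb Z)$.*

iii) *If $\Gamma$ is factorizable, it depends only on the integer parts of the $\eta_\alpha$.*

*Proof.* We show that $\mathbf I_c^\eta(B\times N)$ has finitely generated homology for every polyhedron $B\subset B_O$. We use induction on the number of pairs of roots that are incomparable for $\succeq$ on $B$.

If there are none, order the roots by $\succeq$, breaking ties compatibly with $\le$. Then (4.1.2, ii) holds, and (4.2.1) applies.

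If $\mu$ and $\nu$ are incomparable, put $B^\pm=B\cap\{\pm(\mu-\nu)>-1\}$. Slicing by $\mu-\nu$ shows that $\mathbf I^\eta_c(B\times N)$ is the sum of the complexes for $B^+$ and $B^-$. Their intersection is the complex for $B^+\cap B^-$. All three polyhedra have fewer incomparable pairs, so the Mayer–Vietoris sequence completes the induction. Now (1.4.1, ii) gives (i).

If $\eta\ge\delta$, then $\eta\succeq\mu_I$ for all $I$. The same induction shows that the inclusion of the compactly supported currents in $\mathbf I_c^\eta(B_O\times N)$ is a quasi-isomorphism. Those currents are the compactly supported sections of the extension by zero of $\mathcal I^\eta|_M$, which is soft. On $M$ they compute $H_\bullet(M,\mathbb Z)$ by [FF]. So (1.4.1, i) gives (ii).

For (iii), let $\eta^0=\sum\lfloor\eta_\alpha\rfloor\alpha$. The $\mu_I$ have integer coefficients, so $\mu_I\le\eta$ if and only if $\mu_I\le\eta^0$. Apply (4.2.1) and (1.4.1, i) to the inclusion $\mathcal I^\eta\subset\mathcal I^{\eta^0}$. $\square$

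This completes the proof of Theorem 1. Part (iii) gives the last assertion of Theorem 3.

**(4.3)** *Comparison with differential forms.* Let $\bigwedge_{\le\eta}\mathfrak u^*$ be the sum of the spaces $\mathfrak u^*_{\nu_1}\wedge\dots\wedge\mathfrak u^*_{\nu_j}$ with $\sum\nu_i\le\eta$ on $A_P$. It is a complex of invariant forms on $N$.

Let $\Omega_\eta$ be the sheaf on $M^{RBS}$ of smooth real forms that lie, in some chart about each point, in $\Omega^\bullet(V)\otimes\bigwedge_{\le\eta}\mathfrak u^*$. This is the complex of fine sheaves that defines weighted cohomology [GHM, §§13–14]. Its profile is $-\eta$, as $A_P$ acts on $\mathfrak u^*$ by negative roots. We write $W^{-\eta}H^\bullet(M)$ for its cohomology.

Sections of $\Omega_\eta$ are locally $O(w_\eta)$. By (1.3.1), integration is therefore a morphism from $\Omega_\eta$ to the complex of flabby sheaves $W\mapsto\operatorname{Hom}(\Gamma_c(W,\mathcal I^\eta),\mathbb R)$.

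**(4.3.1) Theorem.** *For every $\eta$, integration gives a Hecke-equivariant isomorphism*
$$
W^{-\eta}H^k(M)\simeq\operatorname{Hom}(H^\eta_k(M),\mathbb R).
$$

*Proof.* Integration is compatible with pullback and transfer under finite coverings. This gives the equivariance. It also shows that the mapping for $\Gamma$ is a retract of the mapping for a subgroup of finite index. So we may take $\Gamma$ factorizable.

By the Poincaré lemma on $V$, it suffices to prove that
$$
\textstyle\bigwedge_{\le\eta}\mathfrak u^*\longrightarrow\operatorname{Hom}(\mathbf I_c^\eta(B_O\times N),\mathbb R) \tag{4.3.2}
$$
is a quasi-isomorphism. The source has as basis the forms $\omega_J=\bigwedge_{j\in J}\omega_j$ with $\mu_J\le\eta$.

By (3.1.1, a), $d\omega_J$ is a combination of the $\omega_{J'}$ with $J'>J$. Also, $\theta^*\omega_j\equiv dx_j$ modulo $dx_1,\dots,dx_{j-1}$. So $\omega_J$ restricts to zero on $e_I$ for $I<J$, and $\int_{e_J}\omega_J=\pm1$. In particular, $\omega_J$ annihilates the currents supported in $B_O\times N_{<J}$.

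Thus (4.3.2) respects the filtrations indexed by $J$. By (4.2.1), it is a quasi-isomorphism on each graded piece. $\square$

The rest of Theorem 2 consists of known identifications of weighted cohomology. Let $p$ be non-critical. Zucker's local calculation [Z2, (2.2.1), (2.3.10), (3.1.7)] shows that the $L^p$-cohomology of a chart is the part of $H^\bullet(\mathfrak u)$ whose weights $-\mu$ satisfy $\mu_\alpha<c_\alpha/p$ for all $\alpha\in\Delta_P$ (see also [N, §5]). So the inclusion of $\Omega_{\delta/p}$ in the $L^p$ complex is a quasi-isomorphism.

In the Hermitian case, $W^{-\delta/2}H^\bullet(M)\simeq IH^\bullet(M^{BB})$ by [GHM, (23.2)], and this is $H_{(2)}^\bullet(M)$ by [L] and [SS]. Theorem 2 is proved.

## 5. Poincaré duality over $\mathbb Z$

In this section $M$ is oriented, and $\eta+\eta'=\delta$. We intersect currents after moving one of them in a family, as in [F, 4.3.20]. The motion must have a fixed size in the coordinates of $N$, however small $N$ has become.

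**(5.1)** *Admissible families.* The vector fields on $M^{BS}$ that are tangent to all faces are the sections of a vector bundle ${}^bT$. In a chart, a frame for it consists of the $\partial/\partial v_i$, the $\partial/\partial t_\alpha$ and a basis of $\mathfrak u$. Fix a metric on ${}^bT$. It dominates a constant multiple of the Riemannian metric.

Let $D$ be a small cube about $0$ in some $\mathbb R^n$. Call a smooth family $(\Phi_z)_{z\in D}$ of diffeomorphisms of $M^{BS}$ *admissible* if:

- $\Phi_0$ is the identity;
- the $\Phi_z$ are uniformly Lipschitz on $M$;
- at $z=0$, the derivative $\partial\Phi/\partial z$ maps $\mathbb R^n$ onto every fiber of ${}^bT$.

Such families exist. Multiply the frames of finitely many charts by bump functions as in (1.4), and compose the flows of the resulting fields. The Lie derivative of (1.1.2) along each such field is bounded, so the flows are uniformly Lipschitz.

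For $D$ small, the mapping
$$
\Psi:D\times M\to M\times M,\qquad\Psi(z,x)=(x,\Phi_zx),
$$
is a submersion. So currents can be pulled back by $\Psi$, compatibly with $\partial$.

**(5.1.1) Lemma.** *For $D$ small, the mass of $\Psi^*(T\times T')$ is at most*
$$
\mathrm{const}\cdot\iint_{\operatorname{im}\Psi}w_\eta(x)\,w_{\eta'}(x')\,d\|T\|(x)\,d\|T'\|(x').
$$

*Proof.* In the coordinates $(v,\,t-t(x),\,u)$, the mappings $z\mapsto\Phi_zx$ are bounded in $C^2$, uniformly in $x$. Their derivatives at $0$ have uniformly bounded right inverses. Hence, for $D$ small, the fibers of $\Psi$ lie in graphs of bounded slope, and so have bounded volume. Also $w_{\eta'}(\Phi_zx)\asymp w_{\eta'}(x)$.

By the coarea formula, it remains to lift an orthonormal system at $(x,x')$ to vectors whose exterior product has norm $O(w_\delta(x))$.

Let $L:T_{x'}M\to\mathbb R^n$ be a right inverse of $\partial\Phi/\partial z$ that is bounded for the metric of ${}^bT$. Lift $(\xi,\xi')$ to $(L(\xi'-d\Phi_z\xi),\,\xi)$. These lifts are the images under $L\oplus1$ of vectors of bounded Riemannian length.

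The identity mapping from the Riemannian metric to that of ${}^bT$ has singular values comparable to $1$ and to the $e^{\mu_i(t)}$, and these are bounded below. So every exterior power of $L\oplus1$ has norm $O(\prod e^{\mu_i(t)})=O(w_\delta)$. $\square$

**(5.2)** *The pairing.* Let $\mathcal G$ be the complex of germs at $0$ of locally integral currents on $\mathbb R^n$. By (3.4.1, ii) with $r=0$, its homology is $\mathbb Z$, generated by $[D]$.

Take $T\in\Gamma_c(W,\mathcal I_k^\eta)$ and $T'\in\Gamma(W,\mathcal I_{k'}^{\eta'})$. For $D$ small, the $\Phi_z$ move the closure of $\operatorname{spt}T$ within a compact subset of $q^{-1}W$. By (5.1.1), the current $\Psi^*(T\times T')$ and its boundary then have finite mass. So we may push it forward to $D$, and this commutes with $\partial$ as in (1.3.1). Let
$$
T\cdot T'\in\mathcal G_{k+k'+n-d}
$$
be the germ of the result.

With the usual signs, this is a pairing of complexes, compatible with change of $W$. It vanishes when the supports of $T$ and $T'$ have disjoint closures in $M^{BS}$. Suppose that the closures meet in a single point of $M$, near which $T$ and $T'$ are transversal submanifolds of complementary dimensions. Then $T\cdot T'=\pm[D]$.

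Composing with a quasi-isomorphism $\mathcal G\to\mathbf K[n]$ that takes $[D]$ to $1$, we obtain a morphism of complexes of sheaves
$$
\mathcal I^{\eta'}[-d]\longrightarrow\mathcal D^\eta. \tag{5.2.1}
$$

Up to homotopy, (5.2.1) does not depend on $\Phi$. Indeed, given a second family $\Phi'$, the families $\Phi_{sz}\Phi'_{(1-s)z'}$ are admissible uniformly for $0\le s\le1$. The same construction on $[0,1]\times D\times D'\times M$ gives a chain homotopy.

Admissible families lift to finite coverings $f$, and then $f_\#T\cdot T'=T\cdot f^*T'$. It follows that an orientation-preserving Hecke correspondence is adjoint to its transpose.

**(5.3)** *Proof of Theorem 3.*

**(5.3.1) Theorem.** *If $\Gamma$ is factorizable and no $\eta_\alpha$ is an integer, then (5.2.1) is a quasi-isomorphism. Hence there are exact sequences*
$$
0\to\operatorname{Ext}(H^\eta_{k-1}(M),\mathbb Z)\to H^{\delta-\eta}_{d-k}(M)\to\operatorname{Hom}(H_k^\eta(M),\mathbb Z)\to0 .
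$$

*Proof.* We must show that, for every chart,
$$
\mathbf I^{\eta'}_{loc}(B_O\times N)[-d]\longrightarrow\operatorname{Hom}(\mathbf I^\eta_c(B_O\times N),\mathbf K)
$$
is a quasi-isomorphism. The compact sets $N_{<I}$ and $N^*_{\ge I}$ are disjoint. So this mapping respects the filtrations of (3.3), and induces
$$
\operatorname{gr}_I^*\mathbf I^{\eta'}_{loc}[-d]\longrightarrow\operatorname{Hom}(\operatorname{gr}_I\mathbf I_c^\eta,\mathbf K).
$$

On $A_P$ we have $\eta'-\mu_{I^c}=\mu_I-\eta$, and no coefficient of this form is zero. By (3.3.2) and (3.4.1), both sides are acyclic unless $\mu_I\le\eta$.

If $\mu_I\le\eta$, each graded piece has homology $\mathbb Z$. One generator is $\{b\}\times e_I$. The other is a current supported in $B_O\times N^*_{\ge I}$ that equals $\pm B_O\times e_I^*$ away from $B_O\times N^*_{>I}$. Since $N_{\le I}\cap N^*_{\ge I}=e_I\cap e_I^*$, they meet transversally in a single point of $M$. So they pair to $\pm1$.

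Thus the mapping is a quasi-isomorphism on every graded piece, and hence is one. The exact sequences follow on taking global sections. $\square$

Theorem 3 is the case $\eta=\delta/p$. By (4.2.2, iii), every group $H^\eta_\bullet(M)$ occurs in (5.3.1).

## 6. Ball quotients and Chern forms

**(6.1)** *Proof of Theorem 4.* Let $X$ be the complex ball of dimension $n\ge2$. We may assume that $M$ is not compact. Then $M^{RBS}=M^{BB}$ is obtained by adding finitely many points, and $\Gamma$ is factorizable.

At each cusp, $\mathfrak u=\mathfrak u_\alpha\oplus\mathfrak u_{2\alpha}$ is a Heisenberg algebra with $\dim\mathfrak u_\alpha=2n-2$. So $\eta=\delta/2=n\alpha$. Put $\mathbf A=\mathbf I_c^\eta(B_O\times N)$. We claim that
$$
H_k(\mathbf A)\simeq H_k(N,\mathbb Z)\quad(k<n),\qquad H_k(\mathbf A)=0\quad(k\ge n). \tag{6.1.1}
$$

Compare $\mathbf A$ with its subcomplex of compactly supported currents, using (4.2.1). The graded pieces differ only where $\mu_I>n\alpha$, and there $|I|\ge n$. This gives the first assertion.

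The cells that contribute to $\mathbf A$ have $|I|\le n$. So $H_k(\mathbf A)=0$ for $k>n$, and $H_n(\mathbf A)$ is free. By (4.3.2), its rank is the dimension of the cokernel of
$$
d:\textstyle\bigwedge^{n-2}\mathfrak u_\alpha^*\otimes\mathfrak u_{2\alpha}^*\longrightarrow\bigwedge^n\mathfrak u_\alpha^* .
$$
This is multiplication by the symplectic form, which is bijective. The claim follows.

Dividing $\mathbf I^\eta(M)$ by the complexes $\mathbf A$ of the cusps gives an exact sequence
$$
\cdots\to\bigoplus H_k(\mathbf A)\to H^{(2)}_k(M)\to H_k(M^{BS},\partial M^{BS})\to\bigoplus H_{k-1}(\mathbf A)\to\cdots .
$$
It receives the homology sequence of the pair $(M^{BS},\partial M^{BS})$. By (6.1.1), we obtain
$$
H^{(2)}_k(M)\simeq
\begin{cases}
H_k(M) & k<n,\\
\operatorname{im}\big(H_n(M)\to H_n(M^{BS},\partial M^{BS})\big) & k=n,\\
H_k(M^{BS},\partial M^{BS}) & k>n.
\end{cases}
$$
These are the integral intersection homology groups of a space with isolated singularities [GM, §6]. $\square$

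**(6.2)** *Periods of Chern forms.* Mumford's theorem [Mu] gives the integrality of the periods of Chern forms over algebraic cycles in the Hermitian case. Neither algebraicity nor a complex structure is needed:

**(6.2.1) Corollary.** *Let $\varphi$ be a product of Chern forms of the Nomizu connections on homogeneous complex vector bundles over $M$. Then $T(\varphi)\in\mathbb Z$ for every integral cycle $T$ of finite volume.*

*Proof.* Zucker shows [Z2, (4.3.5), (5.4.2), (5.4.3)] that each such Chern form equals $\varphi_0+d\beta$. Here $\beta$ is bounded, and $\varphi_0$ is a closed form that is locally pulled back from the strata, hence is a section of $\Omega_0$. The form $\varphi_0$ represents a Chern class of a vector bundle on $M^{RBS}$.

It follows that $\varphi$ has an expression of the same kind, with $\varphi_0$ representing an integral class. By (1.3.1), $T(\varphi)=T(\varphi_0)$.

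The morphism of (4.3) takes the constant $1$ to the degree. So $T(\varphi_0)$ is the value of that integral class on the element of $H_\bullet(M^{RBS},\mathbb Z)$ that (2.3.2) attaches to $T$. $\square$
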